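\documentclass[12pt,oneside]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\FI}{\mathcal{FI}^{u,T}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\cp}{cap}
\DeclareMathOperator{\Cov}{Cov}

\begin{document}

\title[Exact orders of the critical value in FRI]{A short proof of the exact orders of the critical value in Finitary Random Interlacements}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\tableofcontents

\begin{abstract}
Cai and Zhang proved that the critical intensity $u_*(T)$ of Finitary Random Interlacements on $\Z^d$ with expected fiber length $T$ satisfies, as $T\to\infty$,
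$$
u_*(T)\asymp
\begin{cases}
T^{-1/2}, & d=3,\\
T^{-1}\log T, & d=4,\\
T^{-1}, & d\ge 5.
\end{cases}
$$
We give a short proof that treats all $d\ge3$ at once. The only random walk estimate it needs is the order of the Green function.
\end{abstract}

\section{Introduction}

Finitary Random Interlacements (FRI) are a Poisson cloud $\FI$ of geometrically killed simple random walks, with intensity parameter $u$ and mean length $T$. Bowen \cite{Bowen} defined the model as a finite-length counterpart of Sznitman's Random Interlacements \cite{Sznitman}. Its precise definition is recalled in Section \ref{sec:notation}.

On $\Z^d$, $d\ge3$, the edges crossed by the walks undergo a percolation transition. For fixed $u$, Procaccia, Ye and Zhang \cite{PYZ} showed that there is an infinite cluster when $T$ is large and none when $T$ is small, although the model is not monotone in $T$ \cite{CXZ}. It is monotone in $u$, and the critical intensity $u_*(T)$ is positive and finite for every $T$ \cite{CZ1}.

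The order of $u_*(T)$ for large $T$ was determined by Cai and Zhang \cite{CZ}. Their lower bound uses multiscale renormalization for $d=3$ and a branching comparison for $d\ge4$. For $d=4$ it also requires a comparison of killed and ordinary capacities, based on intersection and non-intersection probabilities of random walks. Their upper bound uses first and second moments of the capacity of the range \cite{ASS,Chang,RS}. For $d\ge4$, Bi, Cai, Li, R\'ath and Zhang \cite{BCLRZ} later identified the asymptotic constant, using concentration of that capacity and a more delicate exploration.

In this paper we reprove the theorem of \cite{CZ} with no case distinction on the dimension. We use no multiscale argument, no intersection estimate, and no earlier result on the capacity of the range or on FRI. Each bound comes from one expectation and the Cauchy--Schwarz inequality for the killed Green function $G$. For the lower bound, we compute the expected Dirichlet energy of an explicit function of the distance to a trajectory. For the upper bound, we normalize the local time of the trajectories attached to a given set so that its mean is constant on a box, and compute the expected energy of its fluctuation.

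\begin{remark}
Both computations produce the sum $\sum_{1\le r\le\sqrt T}r^{3-d}$, which has the order of $\sum_{|x|\le \sqrt T}G(0,x)^2$. The three regimes of the theorem are the three behaviors of this sum.
\end{remark}

Several ingredients come from earlier work. Bounding a cluster by a branching process governed by capacity, and growing it through a planar array of boxes by means of sets of large capacity, are the strategies of \cite{CZ} and of Erhard and Poisat \cite{EP}, who studied Wiener sausages. The exploration is a dynamic renormalization in the manner of Grimmett and Marstrand \cite{GM}. Splitting a trajectory where it hits a set and reversing time is a standard device for FRI; see \cite{BCLRZ}. Our test function is of the type behind the Nash-Williams inequality \cite[Chapter 2]{LP}. Lower bounds on capacity through the energy of an occupation measure appear in R\'ath and Sapozhnikov \cite{RS}. Two further related works are \cite{Bouchot}, on the capacity of low-intensity interlacements inside a large domain, and \cite{Vogel}, which applies the variational principles for killed capacity to four-dimensional loop soups. The simplification here lies in the proofs of Proposition \ref{prop:cap} and Lemma \ref{lem:step}, together with Lemma \ref{lem:reverse}.

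\section{Notations and preliminaries}\label{sec:notation}

Throughout, $d\ge3$ and $T\ge2$. The letters $c,C,C_1,C_2,\dots$ denote positive finite constants that depend only on $d$; unnumbered ones may change from line to line. We write $|\cdot|$ for the $\ell^\infty$ norm and $|\cdot|_2$ for the Euclidean norm, and set
\begin{equation}\label{eq:def}
q:=\frac{T}{T+1},\qquad n:=\lfloor\sqrt T\rfloor,\qquad b_T:=\sum_{r=1}^{n}r^{3-d}.
\end{equation}
Note that $n^2\le T<T+1\le5n^2$.

\medskip
\textbf{Killed random walks:} A path is a finite nearest-neighbor sequence $\eta=(\eta(0),\dots,\eta(k))$ in $\Z^d$, where $k\ge0$ is its length. Its vertex set is $V(\eta)$, and it \emph{hits} $A$ if $V(\eta)\cap A\ne\emptyset$. Under $P_x^{(T)}$, the path $\eta$ is the trajectory of the Markov chain that starts at $x$ and at each step is killed with probability $1-q$, and otherwise jumps to a uniformly chosen neighbor. We denote the corresponding expectation by $E_x^{(T)}$. Let $H_A$ be the first time $j\ge0$, and $\bar H_A$ the first time $j\ge1$, at which $\eta(j)\in A$, with $\min\emptyset=\infty$.

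\medskip
\textbf{FRI and its critical value:} On the countable set of paths, consider the measure $\nu:=\frac1{T+1}\sum_{x\in\Z^d}P_x^{(T)}$. A path of length $k$ has mass $(1-q)^2(q/2d)^k$, so $\nu$ is invariant under time reversal.

\begin{definition}
For $u>0$, $\FI$ is the Poisson point process of paths with intensity measure $2du\cdot\nu$. We write $\mathbb P$ and $\mathbb E$ for its law and expectation. Let $\{0\leftrightarrow\infty\}$ be the event that the origin lies in an infinite cluster of the edges crossed by these paths. The critical value is
$$u_*(T):=\sup\{u>0:\mathbb P(0\leftrightarrow\infty)=0\}.$$
\end{definition}

\textbf{Green function:} Let $p$ be the transition operator of simple random walk and $p_k(x,y)$ its $k$-step kernel. The expected number of visits to $y$ under $P_x^{(T)}$ is
$$G(x,y):=\sum_{k\ge0}q^kp_k(x,y).$$
This kernel is symmetric and translation invariant, and $\sum_xG(x,y)=T+1$.

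We quote two textbook facts \cite[Theorems 1.5.4 and 1.2.1]{Lawler}. The first is that $\sum_kp_k(0,x)\le C(1+|x|)^{2-d}$. The second is the local central limit theorem: if $k\ge1$ has the parity of the sum of the coordinates of $x$, then
\begin{equation}\label{eq:lclt}
\Big|p_k(0,x)-2\Big(\frac{d}{2\pi k}\Big)^{d/2}e^{-d|x|_2^2/(2k)}\Big|\le Ck^{-(d+2)/2}.
\end{equation}

\begin{lemma}\label{lem:green}
If $|x-y|\le2n$, then
$$c(1+|x-y|)^{2-d}\le G(x,y)\le C(1+|x-y|)^{2-d}.$$
\end{lemma}

\begin{proof}
The upper bound follows from the first fact. Put $r=1+|x-y|\le3n$. By \eqref{eq:lclt}, there is an integer $a=a(d)\ge2$ such that $p_k(x,y)\ge cr^{-d}$ for all $k\in[ar^2,2ar^2]$ of the right parity. There are at least $r^2$ such $k$, and each satisfies $q^k\ge e^{-k/T}\ge e^{-18a}$.
\end{proof}

\textbf{Capacity:} For finite $A\subset\Z^d$, let
$$h_A(x):=P_x^{(T)}(H_A<\infty),\qquad e_A(x):=\one_A(x)P_x^{(T)}(\bar H_A=\infty),$$
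and $\cp(A):=\sum_xe_A(x)$. This is the $T$-capacity of \cite{Bowen,CZ}, and it is the only capacity we use. For a path we abbreviate $\cp(\eta):=\cp(V(\eta))$.

Decomposing according to the last visit to $A$ gives $h_A=Ge_A$. Summing over $\Z^d$, we get
\begin{equation}\label{eq:hit}
\cp(A)=\frac1{T+1}\sum_xh_A(x)=\nu(\eta\text{ hits }A).
\end{equation}
In particular, capacity is monotone and subadditive. By $h_A=Ge_A$ and Lemma \ref{lem:green}, for $1\le r\le n$ we have
\begin{align}
h_A(x)&\ge cr^{2-d}\cp(A) &&\text{if } |x-y|\le 2r \text{ for all } y\in A,\label{eq:hlow}\\
\cp(A)&\le Cr^{d-2} &&\text{if $A$ has diameter at most $2r$}.\label{eq:capbox}
\end{align}
The second line follows from the first by taking $x\in A$.

\medskip
\textbf{Energy:} Since $p$ is a self-adjoint contraction of $\ell^2(\Z^d)$, the operator $G=(I-qp)^{-1}$ is positive definite. Hence
$$\langle f,g\rangle:=\sum_{x,y}f(x)G(x,y)g(y)$$
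is an inner product on finitely supported functions. We denote its norm by $\|\cdot\|$. From $h_A=Ge_A$ we obtain
\begin{equation}\label{eq:energy}
\langle f,e_A\rangle=\sum_xf(x)h_A(x),\qquad \|e_A\|^2=\cp(A).
\end{equation}
Suppose that $f$ is finitely supported and equals $1$ on $A$, and let $g=(I-qp)f$. Then $\cp(A)=\langle e_A,g\rangle\le\cp(A)^{1/2}\|g\|$. This gives the Dirichlet principle
\begin{equation}\label{eq:dirichlet}
\cp(A)\le\|g\|^2=\frac1{T+1}\sum_xf(x)^2+\frac q{2d}\sum_{\{x,y\}}\big(f(x)-f(y)\big)^2,
\end{equation}
where the last sum runs over the edges of $\Z^d$.

\section{Main results}

The following is Theorem 1 of \cite{CZ}, where it is stated for all sufficiently large $T$.

\begin{theorem}\label{thm}
For every $d\ge3$ there are $C_1(d),C_2(d)\in(0,\infty)$ such that for all $T\ge2$,
\begin{itemize}
\item if $d=3$, then $C_1T^{-1/2}\le u_*(T)\le C_2T^{-1/2}$;
\item if $d=4$, then $C_1T^{-1}\log T\le u_*(T)\le C_2T^{-1}\log T$;
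\item if $d\ge5$, then $C_1T^{-1}\le u_*(T)\le C_2T^{-1}$.
\end{itemize}
\end{theorem}

The sum $b_T$ in \eqref{eq:def} is comparable to $T^{1/2}$, $\log T$ and $1$ in these three cases. So Theorem \ref{thm} is equivalent to
\begin{equation}\label{eq:main}
c\,\frac{b_T}{T}\le u_*(T)\le C\,\frac{b_T}{T}.
\end{equation}

We prove \eqref{eq:main} in the next two sections.
\begin{itemize}
\item Section \ref{sec:lower} shows that a trajectory has expected capacity at most $CT/b_T$. The lower bound then follows by counting chains of trajectories.
\item Section \ref{sec:upper} shows that a set of large capacity in a box of side $n$ is connected to such a set in a neighboring box, except with probability $Cb_T/(uT)$. The upper bound then follows by a Peierls argument.
\end{itemize}

\section{Proof of the lower bound}\label{sec:lower}

Let $\kappa:=E_0^{(T)}[\cp(\eta)]$. We first bound $\kappa$, and then show that $u_*(T)\ge1/(4d\kappa)$.

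\subsection{Capacities of random walk trajectories}

\begin{proposition}\label{prop:cap}
We have $\kappa\le C_3T/b_T$.
\end{proposition}

\begin{proof}
Given $\eta$, define
$$\rho(x):=1+\min_{y\in V(\eta)}|x-y|,\qquad f(x):=\frac1{b_T}\sum_{r=\rho(x)}^{n}r^{3-d}.$$
Then $f=1$ on $V(\eta)$, and $f(x)=0$ when $\rho(x)>n$. Let $w(r):=r^{6-2d}\,\one_{r\le n}$, which is non-increasing in $r\ge1$.

The sum defining $f(x)$ has at most $n$ terms, and the first is the largest. As $n^2\le T+1$, it follows that
$$\frac{f(x)^2}{T+1}\le \frac{w(\rho(x))}{b_T^2}.$$
Along an edge $\{x,y\}$, either $\rho$ is constant, or we may name the endpoints so that $\rho(y)=\rho(x)+1$. In the second case $(f(x)-f(y))^2=w(\rho(x))/b_T^2$. Each $x$ belongs to $2d$ edges, so \eqref{eq:dirichlet} yields
\begin{equation}\label{eq:pathwise}
\cp(\eta)\le\frac2{b_T^2}\sum_xw(\rho(x)).
\end{equation}

Let $1\le r\le n$ and $\Lambda_r:=\{y:|y|<r\}$. We have $\rho(x)\le r$ exactly when $\eta$ hits $x+\Lambda_r$. By translation invariance, \eqref{eq:hit} and \eqref{eq:capbox},
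$$\sum_xP_0^{(T)}(\rho(x)\le r)=(T+1)\cp(\Lambda_r)\le CTr^{d-2}\le CT\sum_{s=1}^rs^{d-3}.$$
Multiply by $w(r)-w(r+1)\ge0$ and sum over $1\le r\le n$. Both sides telescope, and we get
$$E_0^{(T)}\Big[\sum_xw(\rho(x))\Big]\le CT\sum_{s=1}^nw(s)s^{d-3}=CTb_T.$$
Together with \eqref{eq:pathwise}, this proves the proposition.
\end{proof}

A trajectory that is required to hit a given set has a biased law. The next lemma shows that this costs at most a factor $2$.

\begin{lemma}\label{lem:reverse}
For every finite $A\subset\Z^d$,
$$\sum_{\eta\text{ hits }A}\nu(\eta)\cp(\eta)\le2\kappa\cp(A).$$
\end{lemma}

\begin{proof}
Let $\eta^+$ be the part of $\eta$ from its first visit to $A$ onward, and let $\eta^-$ be the part up to its last visit to $A$. These two parts cover $\eta$, so $\cp(\eta)\le\cp(\eta^+)+\cp(\eta^-)$. By the strong Markov property at $H_A$, translation invariance and \eqref{eq:hit},
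$$\sum_{\eta\text{ hits }A}\nu(\eta)\cp(\eta^+)=\kappa\,\nu(\eta\text{ hits }A)=\kappa\cp(A).$$
Time reversal preserves $\nu$ and exchanges $V(\eta^+)$ with $V(\eta^-)$. The same identity therefore holds for $\eta^-$.
\end{proof}

\subsection{Proof of the lower bound for $d\ge3$}

Call $(\eta_1,\dots,\eta_k)$ a \emph{chain} if $0\in V(\eta_1)$ and $\eta_{i+1}$ hits $V(\eta_i)$ for all $i<k$. Sum over $\eta_k$ using \eqref{eq:hit}, and then over $\eta_{k-1},\dots,\eta_1$ in turn using Lemma \ref{lem:reverse}. This gives
\begin{equation}\label{eq:chains}
\sum_{\text{chains}}\nu(\eta_1)\cdots\nu(\eta_k)\le(2\kappa)^{k-1}\cp(\{0\})\le(2\kappa)^{k-1}.
\end{equation}

All paths are finite, and by \eqref{eq:hit} almost surely each vertex is visited by finitely many paths of $\FI$. The intersection graph of these paths is thus locally finite. So on $\{0\leftrightarrow\infty\}$, the process contains a chain of $k$ distinct paths for every $k$. The multiplicities of distinct paths are independent Poisson variables, so a given such chain is present with probability at most $\prod_i2du\,\nu(\eta_i)$. By \eqref{eq:chains},
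$$\mathbb P(0\leftrightarrow\infty)\le2du\,(4du\kappa)^{k-1}\qquad\text{for all }k\ge1.$$
Hence $\mathbb P(0\leftrightarrow\infty)=0$ whenever $4du\kappa<1$. By Proposition \ref{prop:cap},
$$u_*(T)\ge\frac1{4d\kappa}\ge\frac{b_T}{4dC_3T},$$
which is the lower bound in \eqref{eq:main}.\qed

\section{Proof of the upper bound}\label{sec:upper}

Identify $\Z^2$ with $\Z^2\times\{0\}^{d-2}$ and call its elements \emph{sites}. For a site $z$, let $B_z:=(nz+[0,n)^d)\cap\Z^d$, and let $\omega_z$ consist of the paths of $\FI$ that start in $B_z$. The processes $\omega_z$ are independent.

Call a finite set $A$ \emph{good} if
$$\cp(A)\ge\frac{n^d}{2(T+1)}.$$
Good sets are non-empty. Every box $B_z$ is good, by \eqref{eq:hit} and the fact that $h_{B_z}=1$ on $B_z$. For a site $z$ and a finite set $A$, put
$$\Phi_z(A):=B_z\cap\bigcup_{\eta\in\omega_z:\ \eta\text{ hits }A}V(\eta).$$
Every vertex of $\Phi_z(A)$ is connected to $A$ in $\FI$.

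\begin{lemma}\label{lem:step}
Let $z,z'$ be neighboring sites and let $A\subset B_{z'}$ be a deterministic good set. Then for all $u>0$,
$$\mathbb P\big(\Phi_z(A)\text{ is not good}\big)\le\frac{C_4b_T}{uT}.$$
\end{lemma}

We first deduce the upper bound from this lemma. Let $u\ge32C_4b_T/T$. Condition on the event that some path of $\omega_0$ visits every vertex of $B_0$. This event has positive probability and depends only on $\omega_0$. Fix an enumeration of the ordered pairs of neighboring sites, and run the following algorithm, in which each tested site is either accepted or rejected.

\begin{itemize}
\item \emph{Step $0$.} Accept the site $0$ and set $A_0:=B_0$.
\item \emph{Step $j\ge1$.} Take the first pair $(z,z')$ in which $z$ is untested and $z'$ is accepted; if there is none, stop. Reveal $\omega_z$ and set $A_z:=\Phi_z(A_{z'})$. Accept $z$ if $A_z$ is good, and reject it otherwise.
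\end{itemize}

By induction, the sets $A_z$ of the accepted sites lie in the cluster of the origin. They are non-empty and disjoint. If the algorithm never stops, then infinitely many sites are accepted, and so $0\leftrightarrow\infty$.

At each step, the pair $(z,z')$ and the good set $A_{z'}$ are determined by the past, while $\omega_z$ has not yet been revealed. By Lemma \ref{lem:step}, the conditional probability of a rejection is at most $1/32$. Conditioning successively at the steps that test a site of a given set of $k$ sites, we see that all $k$ are rejected with probability at most $32^{-k}$.

If the algorithm stops, the accepted sites form a finite connected subset of $\Z^2$ that contains $0$, and all its outer neighbors are rejected. The outer neighbors of such a set contain a $*$-circuit surrounding $0$, that is, a circuit whose consecutive sites are at $\ell^\infty$ distance $1$ \cite[Chapter 2]{Kesten}. There are at most $k8^k$ such circuits with $k$ sites. The algorithm therefore stops with probability at most
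$$\sum_{k\ge1}k8^k32^{-k}=\frac49.$$
Thus $\mathbb P(0\leftrightarrow\infty)>0$ for all $u\ge32C_4b_T/T$, which is the upper bound in \eqref{eq:main}.\qed

\subsection{Proof of Lemma \ref{lem:step}}

Write $B=B_z$ and $D=\Phi_z(A)$. We construct a random function $\mu$, supported on $D$, that is close to $\one_B$ in the energy norm. We then show that this forces $D$ to be good.

The intensity measure of $\omega_z$ is $\lambda:=\frac{2du}{T+1}\sum_{x\in B}P_x^{(T)}$. For $y\in B$, let $\ell_y(\eta)$ be the number of times $j\ge H_A$ at which $\eta(j)=y$; it is zero if $\eta$ does not hit $A$. Set $m(y):=\int\ell_y\,d\lambda<\infty$.

The set $A\cup B$ has diameter less than $2n$, and $\cp(A)\ge n^{d-2}/10$. So \eqref{eq:hlow} gives $h_A\ge c$ on $B$. By the strong Markov property and Lemma \ref{lem:green},
\begin{equation}\label{eq:first}
m(y)\ge\frac{2du}{T+1}\sum_{x\in B}h_A(x)\min_{a\in A}G(a,y)\ge\frac{cu}{n^2}\cdot n^d\cdot n^{2-d}=cu.
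\end{equation}
The product $\ell_y\ell_{y'}$ counts pairs of visits. Applying the Markov property at the earlier visit of each pair gives
\begin{equation}\label{eq:second}
\int\ell_y\ell_{y'}\,d\lambda\le\big(m(y)+m(y')\big)G(y,y').
\end{equation}

Now define
$$\mu(y):=\frac1{m(y)}\sum_{\eta\in\omega_z}\ell_y(\eta)\quad\text{for }y\in B,\qquad\mu(y):=0\quad\text{for }y\notin B,$$
where paths are counted with multiplicity. Then $\mu$ vanishes outside $D$. By the formulas for the mean and covariance of Poisson sums, together with \eqref{eq:first} and \eqref{eq:second}, for $y,y'\in B$ we have
$$\mathbb E[\mu(y)]=1,\qquad\Cov\big(\mu(y),\mu(y')\big)=\frac{\int\ell_y\ell_{y'}\,d\lambda}{m(y)m(y')}\le\frac Cu\,G(y,y').$$
Multiply by $G(y,y')$, sum over $y,y'\in B$, and use Lemma \ref{lem:green}:
\begin{equation}\label{eq:fluct}
\mathbb E\big[\|\one_B-\mu\|^2\big]\le\frac Cu\sum_{y,y'\in B}G(y,y')^2\le\frac{Cn^d}u\sum_{r=1}^nr^{d-1}r^{4-2d}=\frac{Cn^db_T}u.
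\end{equation}

Suppose that $D$ is not good. Since $h_B=h_D=1$ on $D$, \eqref{eq:energy} shows that $\langle\mu,e_B-e_D\rangle=0$. Hence, by \eqref{eq:energy} and \eqref{eq:hit},
$$\langle\one_B-\mu,\,e_B-e_D\rangle=\sum_{y\in B}\big(1-h_D(y)\big)\ge n^d-(T+1)\cp(D)>\frac{n^d}2.$$
On the other hand, $\|e_B-e_D\|\le2\cp(B)^{1/2}\le Cn^{(d-2)/2}$ by \eqref{eq:energy} and \eqref{eq:capbox}. The Cauchy--Schwarz inequality then gives $\|\one_B-\mu\|^2\ge cn^{d+2}$. By Markov's inequality and \eqref{eq:fluct},
$$\mathbb P(D\text{ is not good})\le\frac{Cn^db_T}{u\,n^{d+2}}\le\frac{C_4b_T}{uT}.$$
This proves Lemma \ref{lem:step} and completes the proof of Theorem \ref{thm}.\qed

\end{document}
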